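# Guards that see each other can stand on vertices: a short proof of the discretization theorem for terrain guarding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrichs, Hemmer, King and Schmidt proved that continuous guarding of a 1.5D terrain with $n$ vertices reduces exactly to a discrete problem with $O(n^2)$ guard candidates and $O(n^3)$ witnesses. We give a short, self-contained proof based on two observations. Guards that see each other can be moved to vertices. Guards that look into the same edge from opposite sides see each other. The same argument gives an exact set cover formulation with at most $n^2$ sets and fewer than $n^2$ elements.

## 1. The theorem

A *terrain* $T$ is the graph of a continuous piecewise linear function on a compact interval. Its vertex set $V$ includes both ends and has $n\ge2$ points. We order the points of $T$ from left to right and write $[p,q]$ and $(p,q)$ for intervals of $T$. An *edge* is an interval $[a,b]$ between consecutive vertices. We do not assume general position.

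A point $p\in T$ *sees* $q\in T$ if the straight segment $pq$ is nowhere below $T$. This relation is symmetric. The set $\mathrm{Vis}(p)$ of points seen by $p$ is closed, because the region on or above $T$ is closed. It is a finite union of intervals (see Section 3.1).

A set $C\subseteq T$ of *guards* *covers* $W\subseteq T$ if every point of $W$ is seen by some guard. The problem $\mathrm{TGP}(G,W)$ asks for a smallest $C\subseteq G$ that covers $W$, and $\mathrm{OPT}(G,W)$ denotes its size. The *continuous* problem is $\mathrm{TGP}(T,T)$. Its optimum is finite, since $V$ covers $T$.

For a finite set $G\subseteq T$, define:

- $B(G)$, the vertices together with the endpoints of the components of all $\mathrm{Vis}(g)$ with $g\in G$;
- the *$G$-cells*, the open intervals between consecutive points of $B(G)$;
- $M(G)$, the set of midpoints of the $G$-cells;
- $G(p)=G\cap\mathrm{Vis}(p)$, for $p\in T$.

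The guard candidates are $U=B(V)$.

**Theorem 1** (Friedrichs, Hemmer, King and Schmidt [4]).

**(a)** $\mathrm{OPT}(U,T)=\mathrm{OPT}(T,T)$.

**(b)** Let $G\subseteq T$ be finite. Let $W$ be either $M(G)$ or any subset of $T$ such that every inclusion-minimal member of $\{G(p):p\in T\}$ equals $G(w)$ for some $w\in W$. Then every $C\subseteq G$ that covers $W$ covers $T$.

**(c)** For $G=U$ and $W$ as in (b), every feasible (optimal) solution of $\mathrm{TGP}(U,W)$ is feasible (optimal) for $\mathrm{TGP}(T,T)$.

**(d)** $|U|\le n^2$ and $|M(U)|<n^3$. For rational vertices, both sets can be computed in polynomial time.

The set $U$ is exactly the candidate set of [4]. The witness set of [4] is of the second kind in (b). It takes one point from each inclusion-minimal feature (maximal interval or endpoint) of the overlay of the visibility regions. It therefore has fewer than $2|B(U)|=O(n^3)$ points.

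## 2. Previous work and what is new

Ben-Moshe, Katz and Mitchell [1] introduced the order claim (Lemma 1 below). They used essentially the set $U$, with one point in each $V$-cell, to obtain a constant-factor approximation. Replacing a guard by both ends of its edge loses no coverage, but it can double the number of guards; see [1, 2].

King [7] gave an exact discretization with $O(n^3)$ candidates and $O(n^4)$ witnesses. Friedrichs, Hemmer and Schmidt [5] independently obtained $O(n^2)$ and $O(n^3)$. The paper [4] subsumes both and contains the simplest earlier proof of Theorem 1 that I know.

Eliş [3] later reported candidate and witness sets of linear size. I know that paper only from its abstract. I do not use it, make no comparison with its proof, and claim no record for size.

The substance of Theorem 1 is part (a). Its proof in [4, Section 2.2] takes four lemmas and three corollaries. It defines edges that are *critical* for a guard, and then *left-guards* and *right-guards*. It argues that:

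- a critical edge has a unique guard of each type;
- these two guards see a common point of the edge;
- a guard of only one type can be moved to a vertex;
- no non-vertex guard has both types.

Guards are then moved one at a time, according to their type in the current cover.

**What is new** is a proof that replaces this classification with one condition: *any two guards that see each other are both vertices.* The condition does not refer to which guard is needed where, and any finite set of guards can be made to satisfy it. Critical edges, guard types, uniqueness, the common point and the exclusion of guards of both types are no longer needed. The proof also gives two reductions of size $O(n^2)$ that are not in [4] (Theorem 2).

I keep from [4] the construction, the elementary Lemma 2, the final rounding to $U$, and the argument for (b). The move in Lemma 3 generalizes their move of a left-guard or right-guard. Everything needed for Theorem 1 is proved below.

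## 3. The proof

### 3.1 Two standard facts

**Lemma 1** (order claim). *If $p<r<s<q$, $p$ sees $s$, and $r$ sees $q$, then $p$ sees $q$.*

*Proof.* Measure height vertically from the line $pq$. Let $w$ be a highest point of $[p,q]$, and suppose its height $m$ is positive. The segment $ps$ has height less than $m$ except possibly at $s$, so $w\notin[p,s)$. Likewise $w\notin(r,q]$. But these two intervals cover $[p,q]$, a contradiction. ∎

**Lemma 2.** *Let $[a,b]$ be an edge and let $p\in T$.*

*(i) If $p$ sees $z\in(a,b)$ and $p<z$, then $p$ sees all of $[z,b]$. Symmetrically, if $p>z$, then $p$ sees all of $[a,z]$.*

*(ii) If $p$ sees $a$ and $b$, then $p$ sees all of $[a,b]$.*

*Proof.* (i) This is trivial if $p$ lies on the edge. If $p<a$ and $z'\in(z,b]$, apply Lemma 1 to $p<a<z<z'$.

(ii) The sides of the triangle $pab$ are nowhere below $T$. Every point of the triangle lies on or vertically above a side, so the whole triangle is nowhere below $T$. ∎

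By (i) and closedness, $\mathrm{Vis}(p)\cap(a,b)$ is empty, or all of $(a,b)$, or of the form $[z,b)$ or $(a,z]$. Hence $\mathrm{Vis}(p)$ has finitely many components, with at most one endpoint inside each edge. For $g\in G$, no component of $\mathrm{Vis}(g)$ ends inside a $G$-cell. Therefore:

> $(*)$ If $g\in G$ sees one point of a $G$-cell, then it sees the whole closure of that cell.

### 3.2 The two observations

Call a finite set of guards *normal* if any two distinct guards that see each other are both vertices.

**Lemma 3.** *Every finite set of guards can be made normal by moving guards to vertices, without losing coverage of any point.*

*Proof.* Suppose a guard $g$ in the interior of an edge $[a,b]$ sees another guard $h$. By symmetry assume $h<g$, so that $h$ sees $b$ by Lemma 2(i). Move $g$ to $b$. Every point $q$ that $g$ saw remains covered:

- If $q<g$, then $q$ sees $b$ by Lemma 2(i).
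- If $g\le q\le b$, then $q$ and $b$ lie on the same edge.
- If $q>b$, then $h$ sees $q$ by Lemma 1 applied to $h<g<b<q$.

Each move reduces the number of non-vertex guards, so repeating it ends in a normal set. ∎

**Lemma 4.** *Let $C$ be normal, let $[a,b]$ be an edge, and let $X$ be the part of $(a,b)$ that $C$ covers. Then $X$ is covered by a single guard of $C$, or by $C\cap V$.*

*Proof.* A guard on the edge sees all of it, so assume there is none. Among the guards that see a point of $(a,b)$, let $L$ be those left of $a$ and $R$ those right of $b$.

By Lemma 2(i), the parts of $(a,b)$ seen by guards on the same side are nested. So if $L$ or $R$ is empty, at most one guard is needed to cover $X$.

Otherwise take any $\ell\in L$ and $r\in R$. By Lemma 2(i), $\ell$ sees $b$ and $a$ sees $r$. Lemma 1, applied to $\ell<a<b<r$, shows that $\ell$ sees $r$. Since $C$ is normal, both are vertices. Thus $L\cup R\subseteq V$. ∎

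### 3.3 Proof of Theorem 1

**(a)** By Lemma 3, $T$ has a minimum cover $C$ that is normal. By Lemma 4 and closedness:

> $(**)$ Every edge is covered by a single guard, or by the guards that stand on vertices.

Each guard $g\notin U$ lies in a $V$-cell. Move it to the left endpoint $u\in U$ of that cell. By $(*)$, every vertex that sees $g$ also sees $u$. So by Lemma 2(ii), $u$ sees every edge that $g$ saw entirely. Guards on vertices do not move.

Hence $(**)$ still holds, and we have a cover of $T$ inside $U$ with at most $|C|$ guards. The reverse inequality is trivial.

**(b)** If $C\subseteq G$ covers $M(G)$, then by $(*)$ it covers the closure of every $G$-cell, and so it covers $T$. For the second kind of $W$, every $p\in T$ has some $w\in W$ with $G(w)\subseteq G(p)$. A guard of $C$ that sees $w$ then sees $p$.

**(c)** By (b), $\mathrm{TGP}(U,W)$ and $\mathrm{TGP}(U,T)$ have the same feasible solutions. Now apply (a).

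**(d)** Each $g\in G$ contributes at most one point of $B(G)$ to the interior of each edge. Thus
$$|B(G)|\le n+(n-1)|G|\qquad\text{and}\qquad |M(G)|=|B(G)|-1.$$
This gives $|U|\le n^2$ and $|M(U)|\le(n-1)(n^2+1)<n^3$.

To compute these sets, consider an edge $[a,b]$ and a point $g<a$; the case $g>b$ is symmetric. The point $g$ sees $z\in(a,b)$ exactly when $z$ is on or above every line $gv$ with $v\in V$ and $g<v\le a$. So the point that $g$ contributes, if any, is where the steepest of these lines crosses the edge.

Hence $B(G)$ and $M(G)$ can be computed in time polynomial in the bit size of $V$ and $G$. Doing this for $G=V$ and then for $G=U$ completes the proof. ∎

## 4. Consequences

### 4.1 NP-completeness and a PTAS

As in [4], the two applications use the following published results. Neither was used above.

- Deciding whether $\mathrm{OPT}(T,T)\le k$ is NP-hard (King and Krohn [8]).
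- For finite $G,W\subseteq T$ such that $G$ covers $W$, the problem $\mathrm{TGP}(G,W)$ has a polynomial-time approximation scheme, or PTAS (Gibson, Kanade, Krohn and Varadarajan [6]).

**Corollary** [4]. *Continuous guarding of terrains with rational vertices is NP-complete and has a PTAS.*

*Proof.* By Theorem 1, $\mathrm{OPT}(T,T)\le k$ if and only if at most $k$ points of $U$ cover $M(U)$. Such a set is a certificate that can be checked in polynomial time. Also by Theorem 1, the scheme of [6] applied to $\mathrm{TGP}(U,M(U))$ returns a cover of $T$ of size at most $(1+\varepsilon)\,\mathrm{OPT}(T,T)$. ∎

### 4.2 Quadratically many constraints suffice

Let $W_0$ consist of $M(V)$ together with the leftmost and rightmost points of $M(U)$ on each edge. Then $|W_0|<n^2+2n$, and $W_0$ can be computed in polynomial time.

**Theorem 2.**

**(a)** *Consider the set cover instance whose elements are the $V$-cells, with one set for each $u\in U$, consisting of the cells that $u$ sees entirely. It has at most $n^2$ sets and fewer than $n^2$ elements. Every feasible solution covers $T$, and the optimum is $\mathrm{OPT}(T,T)$.*

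**(b)** *If $C\subseteq U$ covers $W_0$, then the at most $|C|$ moves of Lemma 3 turn $C$ into a cover of $T$. In particular, $\mathrm{OPT}(U,W_0)=\mathrm{OPT}(T,T)$.*

*Proof.* (a) The sizes follow from Theorem 1(d), and a feasible solution covers $T$ by closedness. Conversely, Section 3.3 gives a minimum cover of $T$ inside $U$ that satisfies $(**)$. By $(**)$ and $(*)$, each $V$-cell is seen entirely by one of its guards.

(b) After the moves, the guard set is normal, lies in $U$, and still covers $W_0$. Fix an edge $[a,b]$ and apply Lemma 4.

- If one guard covers $W_0\cap(a,b)$, then it sees the midpoints of the first and last $U$-cells of the edge. By $(*)$ it sees $a$ and $b$, so it sees the whole edge by Lemma 2(ii).
- Otherwise, guards on vertices cover $M(V)\cap(a,b)$. By $(*)$ they cover the whole edge.

Thus $\mathrm{OPT}(T,T)\le\mathrm{OPT}(U,W_0)\le\mathrm{OPT}(U,T)=\mathrm{OPT}(T,T)$. ∎

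Section 5.4 of [4] asks for a discretization of size $o(n^3)$ that can be computed in polynomial time. Theorem 2 gives size $O(n^2)$ in two relaxed senses: part (a) uses segments in place of witness points, and part (b) postprocesses the solution. I do not claim that every subset of $U$ covering $W_0$ already covers $T$.
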